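# Boundary-reliable novelty detection under distribution shift, and what it costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary false discovery rate (bFDR) of a novelty detector is the probability that its weakest discovery is an inlier. The available conformal procedures with bFDR control require exchangeability. With $n$ calibration and $m$ test points, they either lower the level by $m/(n+1)$ or compute the threshold on a subsample. We construct a procedure that uses all the data and controls the bFDR for every $n$ and $m$, under any known weighting of the inlier distribution, bounded or not. We then determine the cost of boundary reliability up to a universal constant. In every regular two-groups model, our regret against the local FDR oracle is asymptotic to $0.2635\ldots\times\kappa_{n,m}$, where $\kappa_{n,m}$ is explicit and of order $(n\wedge m)^{-2/3}$. Every bFDR-controlling procedure has regret asymptotically at least $0.072\,\kappa_{n,m}$ in that same model, even if it was designed with full knowledge of the model.

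## 1 Motivation and contributions

Novelty detection compares test observations with a reference sample of inliers and reports those that look different. Applying the procedure of Benjamini and Hochberg (1995) to conformal $p$-values controls the false discovery rate (FDR) of this report for any score (Bates et al., 2023; Marandon et al., 2024). Since the FDR is an average, it says little about the discoveries near the threshold.

The bFDR addresses those discoveries directly (Soloff et al., 2024; Xiang et al., 2026). For independent $p$-values that are uniform under the null, the support line (SL) procedure controls it. Gao et al. (2026) showed that SL fails for conformal $p$-values. Their repair, SLC, runs SL at level $\alpha-m/(n+1)$, so it rejects nothing unless $n+1>m/\alpha$. Their variant SLC+ avoids this restriction by subsampling the test set. They leave distribution shift as an open problem. Shift is delicate even for the FDR, because weighted conformal $p$-values lose positive dependence (Jin and Candès, 2023; Lee and Ren, 2024).

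Two questions remain. Can the boundary be made reliable without exchangeability and without a very large calibration sample? And how much power must *any* method give up to obtain this guarantee? Our contributions are the following.

1. *Validity under shift for all sample sizes.* The likelihood support line (LSL) controls the bFDR at level $\alpha m_0/m$ under weighted exchangeability, where $m_0$ is the number of test inliers. Its adaptive version ALSL controls it at level $\alpha$ and needs the weights only up to a constant (Sections 3.1 and 3.2).
2. *Exact regret.* We compute the asymptotic regret of both procedures, for arbitrary relative growth of $n$ and $m$ (Section 3.3).
3. *A lower bound at each model.* At no regular model can a valid procedure reduce this regret by a factor of $3.66$, or the part due to missed discoveries by a factor of $1.83$ (Section 3.4). The bound also applies to the classical $p$-value setting.
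4. *Limited calibration data.* SLC and SLC+ miss the optimal rate when $m\gtrsim n$. Randomization is unavoidable when $n+1<m/\alpha$ (Section 4), but under monotonicity it can be removed at no first-order cost (Section 5).

| Method | Randomized | Weights | bFDR bound |
|---|---|---|---|
| LSL | yes | known | $\alpha m_0/m$ |
| ALSL | yes | known up to a constant | $\alpha$ |
| DLSL | no | known | $\pi_0\alpha$ in monotone two-groups models |

The closest work is that of Soloff (2026), who controls the bFDR for knockoffs by randomly offsetting the support line. His proof sums, over the negative signs, the probability that a sign becomes the boundary once it is flipped. We use the same strategy. Without shift, his Lemma 3 can replace our Lemma 1 when $n+1<m/\alpha$, so we do not claim that validity in that case is new in substance. His offset, however, is matched to the common size of the negative steps. Under shift these sizes differ, and we need another way to draw the boundary.

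The regret of SL for independent $p$-values was computed by Soloff et al. (2024). We know of no earlier lower bound on regret over all bFDR-controlling procedures. Ours uses the change-of-measure idea of Brown and Low (1996), in the spirit of the function-by-function bounds for confidence intervals of Cai et al. (2013).

## 2 Setting

We observe calibration inliers $X_1,\dots,X_n$ and test points $X_{n+1},\dots,X_{n+m}$ in a space $\mathcal X$. The test inliers are indexed by $\mathcal H_0\subseteq[m]$, and $m_0=|\mathcal H_0|$. We are given a score $S:\mathcal X\to\mathbb R$, with large values indicating novelty, and a weight function $w:\mathcal X\to[0,\infty)$.

A procedure returns a set $R\subseteq[m]$, possibly using independent randomization. Its *boundary* is the rejected point with the smallest score, and
$$\mathrm{bFDR}(R)=\mathbb P(R\ne\emptyset\text{ and the boundary is an inlier}).$$
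We use a form of the weighted exchangeability of Tibshirani et al. (2019).

**Assumption 1.** For each $i\in\mathcal H_0$, the law of the data has density $x\mapsto w(x_{n+i})$ with respect to a probability measure $\mu_i$ on $\mathcal X^{n+m}$ that is invariant under permutations of the coordinates $1,\dots,n,n+i$. The scores have no ties, almost surely and $\mu_i$-almost surely.

With $w\equiv1$ and the scores themselves as observations, this covers the assumption of Gao et al. (2026). It also covers independent observations with continuous scores, where the calibration points have law $P$, the test inliers have law $wP$, and the novelties have arbitrary laws.

We measure power in the *two-groups model*. Here the calibration points are i.i.d. from $P$, with $\int w\,dP=1$. Independently, each test point is an inlier from $Q_0=wP$ with probability $\pi_0\in(0,1)$, and otherwise a novelty from $Q_1$. Put $Q=\pi_0Q_0+(1-\pi_0)Q_1$. The score has a continuous law under $P$ and under $Q$.

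The local FDR is $\mathrm{lfdr}=\pi_0\,dQ_0/dQ$. The bFDR equals the expected lfdr of the boundary, counted as zero when $R=\emptyset$. The model is *monotone* if lfdr is a nonincreasing function of the score.

For $q\in(0,1)$, the oracle $R^*=\{i:\mathrm{lfdr}(X_{n+i})\le q\}$ minimizes the expectation of $m^{-1}\sum_{i\in R}(\mathbf 1\{i\in\mathcal H_0\}-q)$ (Sun and Cai, 2007). The excess risk of $R$ is its regret,
$$\mathrm{Reg}(R)=\frac1m\,\mathbb E\sum_{i\in R\triangle R^*}|\mathrm{lfdr}(X_{n+i})-q|.$$
We write $\mathrm{Reg}^-(R)$ for the same expression with the sum restricted to the missed discoveries $R^*\setminus R$.

## 3 Main results

### 3.1 LSL procedure

Consider a list of $M$ items with labels $y_k\in\{0,1\}$ and odds $o_k\ge0$. Fix $\eta\in(0,1)$ and let
$$r=\frac{1+\eta}{1-\eta},\qquad z_k^+=\frac{o_k+1+\eta}{o_k+1-\eta}\in(1,r],\qquad z_k^-=\frac{z_k^+}{r}.$$
Set $Z_0=1$. Let $Z_k=Z_{k-1}z_k^+$ if $y_k=1$, and $Z_k=Z_{k-1}z_k^-$ otherwise. Thus $Z_k$ is the likelihood ratio of the first $k$ labels, for odds $o_j/(1-\eta)$ against odds $o_j/(1+\eta)$. Its accumulated upward movement is
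$$A_k=1+\sum_{j=1}^k(Z_j-Z_{j-1})_+ .$$
Draw an index $\hat k\in\{0,\dots,M\}$ according to
$$\mathbb P(\hat k\le k)=\frac{rA_k}{A_M+(r-1)A_k},\tag{1}$$
and write $K_k(y)=\mathbb P(\hat k=k)$. If $\hat k\ge1$, then $y_{\hat k}=1$.

**Definition 1.** The LSL procedure at level $\alpha\in(0,1)$ lists all $n+m$ points by decreasing score. Test points get label 1 and calibration points get label 0. A point $x$ gets odds $w(x)/\lambda$, where $\lambda=\alpha(n+1)/m$. The procedure draws $\hat k$ from (1) and rejects the test points in positions $1,\dots,\hat k$.

The computation takes linear time after sorting. When $w\equiv1$ and $\eta\to0$, $\log Z_k/\log r$ tends to a multiple of $\lambda\,\#\{j\le k:y_j=1\}-\#\{j\le k:y_j=0\}$, which is essentially the objective of SL. Validity rests on a deterministic inequality.

**Lemma 1.** Let $y^k$ denote $y$ with its $k$th label set to 1. For all labels, all odds and all $\eta\in(0,1)$,
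$$\sum_{k:\,y_k=0}o_k\,K_k(y^k)\le1 .$$

**Theorem 1.** Under Assumption 1, $\mathrm{bFDR}(\mathrm{LSL})\le\alpha m_0/m$ for all $n,m\ge1$ and all $\eta\in(0,1)$.

The proofs are in Sections A.1 and A.2.

**Remark 1.** If the density in Assumption 1 is only bounded by $\Lambda_0\, w(x_{n+i})$, the same proof gives the bound $\Lambda_0\,\alpha m_0/m$. An upper envelope of an unknown shift therefore suffices for validity.

### 3.2 Adaptive LSL procedure

Fix $s_0\in\mathbb R$ and let $B=\{S\le s_0\}$. Following Storey et al. (2004), we use the points in $B$ to adapt to the proportion of inliers.

**Definition 2.** The ALSL procedure is obtained from Definition 1 by listing only the points outside $B$ and replacing $\lambda$ by
$$\hat\lambda=\alpha\,\frac{\sum_{j=1}^n w(X_j)\mathbf 1_B(X_j)}{1+\sum_{i=1}^m\mathbf 1_B(X_{n+i})}.$$
It rejects nothing if $\hat\lambda=0$.

Multiplying $w$ by a positive constant does not change ALSL.

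**Theorem 2.** Under Assumption 1, $\mathrm{bFDR}(\mathrm{ALSL})\le\alpha$ for all $n,m\ge1$ and all $\eta\in(0,1)$.

The proof is in Section A.2.

### 3.3 Regret

Let $V(x)=Q(S\ge S(x))$, which is uniform on $[0,1]$ under $Q$. Fix a version of the conditional law of $w(X)$ given $V(X)$ under $Q$, and set
$$J_\lambda(v)=\mathbb E_Q\Big[\frac{\lambda}{\lambda+w(X)}\,\Big|\,V(X)=v\Big].$$

**Assumption 2 (regularity at level $q$).**

- (a) $\mathrm{lfdr}=g(V)$ for a nondecreasing $g:[0,1]\to[0,1]$. At some $v^*\in(0,1)$, $g(v^*)=q$ and $g'(v^*)$ exists and is positive.
- (b) $\int w^2\,dP<\infty$.
- (c) $\sup_{\lambda>0}|J_\lambda(v)/J_\lambda(v^*)-1|\to0$ as $v\to v^*$.

Condition (c) asks that the law of the weights vary continuously across the boundary. Conditions (b) and (c) are automatic when $w\equiv1$.

Define the effective sample size $N$ and the benchmark $\kappa_{n,m}$ by
$$\lambda^*=\frac{q(n+1)}{\pi_0m},\qquad N=mJ_{\lambda^*}(v^*),\qquad \kappa_{n,m}=\Big(\frac{2q^4}{g'(v^*)}\Big)^{1/3}N^{-2/3}.$$
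We show in Section A.3 that $N\asymp n\wedge m$. Without shift, $1/N=1/m+\pi_0/\{q(n+1)\}$.

Let $T$ be the maximizer of $W(t)-t^2$, where $W$ is a two-sided Brownian motion. Its law is continuous and symmetric, with $\mathbb ET^2=0.26355\ldots$ (Groeneboom and Wellner, 2001). All limits below are taken in a fixed model as $n\wedge m\to\infty$, with no condition on $n/m$.

**Theorem 3.** Take $\eta=(1+n\wedge m)^{-1/5}$. Suppose that either

- $R=\mathrm{LSL}$ and the model is regular at level $q=\pi_0\alpha$; or
- $R=\mathrm{ALSL}$, the model is regular at level $q=\alpha$, and $Q_1(B)=0<Q_0(B)$.

Then
$$\frac{\mathrm{Reg}(R)}{\kappa_{n,m}}\to\mathbb ET^2,\qquad\frac{\mathrm{Reg}^-(R)}{\kappa_{n,m}}\to\frac{\mathbb ET^2}{2}.$$

The proof is in Section A.4.

### 3.4 A lower bound at every model

Call a procedure *$q$-valid* if its bFDR is at most $q$ in all two-groups models with the given $S$, $w$ and $\pi_0$. Conditioning on $\mathcal H_0$ shows that LSL is $\pi_0\alpha$-valid and ALSL is $\alpha$-valid.

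**Theorem 4.** Fix a model that is regular at level $q$. Every sequence of $q$-valid procedures $R_{n,m}$, including sequences chosen with knowledge of this model, satisfies
$$\liminf\frac{\mathrm{Reg}^-(R_{n,m})}{\kappa_{n,m}}\ \ge\ \frac9{64}\,e^{-2/3}=0.07219\ldots$$
If $w\equiv1$, it is enough that the procedures be valid in monotone models.

The proof is in Section A.5. Since $\mathrm{Reg}\ge\mathrm{Reg}^-$, Theorems 3 and 4 give our main conclusion.

**Corollary 1.** In either case of Theorem 3, with infima over all $q$-valid procedures $R'$,
$$\limsup\frac{\mathrm{Reg}(R)}{\inf_{R'}\mathrm{Reg}(R')}<3.66,\qquad\limsup\frac{\mathrm{Reg}^-(R)}{\inf_{R'}\mathrm{Reg}^-(R')}<1.83 .$$

A minimax bound would leave room for faster rates at very smooth or parametric models. Theorem 4 excludes this. An analyst who guesses the model correctly could attain zero regret, but keeping the guarantee in case the guess is wrong already costs $N^{-2/3}$.

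**Remark 2.** For exact $p$-values there is no calibration sample, and the proof of Theorem 4 applies with $\beta\equiv1$ and $N=m$. The rate $m^{-2/3}$ found for SL by Soloff et al. (2024) is therefore optimal among valid procedures at each regular model.

## 4 Limited calibration data

In this section $w\equiv1$. Recall that SLC+ takes its threshold from SL, run at level $(\alpha-s/(n+1))_+$ on the conformal $p$-values of $s$ randomly chosen test points. The choice $s=m$ gives SLC.

**Proposition 1.** Suppose that the model is regular at level $q=\pi_0\alpha$ and that $\liminf m/n>0$. For every sequence of subsample sizes $s\in[m]$, we have $\mathrm{Reg}(\mathrm{SLC+})/\kappa_{n,m}\to\infty$.

The next result is nonasymptotic.

**Proposition 2.** Let $\lambda=\alpha(n+1)/m$.

- (i) If the $k$ largest pooled scores belong to test points, LSL with $\eta=1/2$ misses at most $3/\lambda+3/2$ of them on average.
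- (ii) Suppose that a procedure is symmetric in the calibration points and satisfies $\mathrm{bFDR}\le\alpha m_0/m$ under Assumption 1. On every data set without ties, each test point is its boundary with probability at most $\lambda$.

Both propositions are proved in Section A.6.

By (ii), a deterministic procedure of this kind never rejects when $n+1<m/\alpha$. Moreover, with $k$ novelties, a procedure of this kind makes a rejection with probability at most $\alpha+k\lambda$. So for $k\to\infty$ perfectly separated novelties, the power can tend to one if $n\gg m/k$, and it cannot if $n\ll m/k$. The same scale arises for FDR control (Mary and Roquain, 2022).

## 5 Removing the randomization under monotonicity

In a monotone model the boundary has the largest lfdr among the discoveries, so stopping earlier can only help. Xiang and Weinstein (2026) use this observation to obtain a deterministic rule for symmetric nulls. We apply it to (1). Let
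$$Z^*=\max_kZ_k,\qquad\Lambda=1+\sum_{k:\,y_k=0}(1-z_k^-).$$

**Definition 3.** The DLSL procedure builds the list of Definition 1 at level $(1-\eta^2)\alpha$. It rejects the test points up to position $\tilde k=\min\{k\ge0:Z_k>\eta^2Z^*/(r\Lambda)\}$.

**Theorem 5.** In every monotone two-groups model, for all $n$, $m$ and $\eta$, the procedure $R=\mathrm{DLSL}$ satisfies
$$\mathrm{FDR}(R)\le\mathbb E\Big[\max_{i\in R}\mathrm{lfdr}(X_{n+i})\Big]=\mathrm{bFDR}(R)\le\pi_0\alpha,$$
where an empty maximum is zero. Theorem 3 holds with DLSL in place of LSL.

The proof is in Section A.7. For comparison, the stabilized procedure SLC++ of Gao et al. (2026) also relies on monotonicity, and its bound carries an extra factor of 2.

## 6 Conclusion and discussion

Reliability at the boundary requires neither exact exchangeability nor a calibration sample larger than the test sample. In regular models it costs $\kappa_{n,m}$ up to a universal constant, and the shift enters only through the effective sample size at the boundary.

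Our optimality statements are asymptotic, and they assume that the score orders the points by their lfdr. We have not studied finite-sample power numerically. The best possible constant lies between $0.072$ and $0.264$, and finding it remains open. So does control under a shift for which neither the weights nor an envelope are available.

## A Proofs

### A.1 Proof of Lemma 1

Write $\Omega=A_M$ and $A_{-1}=0$. Differencing (1) gives, for $0\le k\le M$,
$$K_k(y)=\frac{r\,\Omega\,(A_k-A_{k-1})}{\{\Omega+(r-1)A_k\}\{\Omega+(r-1)A_{k-1}\}}.\tag{2}$$
Let $D_k=\sum_{j=1}^k(Z_{j-1}-Z_j)_+$, so that $A_k=Z_k+D_k$ and $D_M\le\Omega$. A direct computation gives
$$o_k(z_k^+-1)=\frac{2\eta\,o_k}{o_k+1-\eta}=(1+\eta)(1-z_k^-).\tag{3}$$

Fix $k$ with $y_k=0$, and use primes for quantities computed from $y^k$. Then $Z'_j=Z_j$ for $j<k$ and $Z_j'=rZ_j$ for $j\ge k$. Hence $A'_{k-1}=A_{k-1}=A_k$ and $A'_k=D_{k-1}+rZ_k$. It follows that
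$$\Omega'=A_k'+r(\Omega-A_k)=D_{k-1}+r(\Omega-D_k).$$
The first expression shows that $\Omega'+(r-1)A'_{k-1}=r\Omega+A_k'-A'_{k-1}\ge r\Omega$. Both factors in the denominator of $K_k(y^k)$ are therefore at least $r\Omega$.

By (3), $o_k(A'_k-A'_{k-1})=(1+\eta)(D_k-D_{k-1})$. Using the second expression for $\Omega'$, we obtain
$$
\begin{aligned}
o_kK_k(y^k)&\le\frac{D_k-D_{k-1}}{\Omega^2}\big\{(1-\eta)D_{k-1}+(1+\eta)(\Omega-D_k)\big\}\\
&\le\frac1{\Omega^2}\int_{D_{k-1}}^{D_k}\big\{(1-\eta)x+(1+\eta)(\Omega-x)\big\}\,dx .
\end{aligned}
$$
The intervals $(D_{k-1},D_k]$ are disjoint subsets of $[0,\Omega]$. The integrand is nonnegative on $[0,\Omega]$ and has integral $\Omega^2$ there. ∎

### A.2 Proofs of Theorems 1 and 2

Fix $i\in\mathcal H_0$ and let $\mathcal C_i=[n]\cup\{n+i\}$. For a data vector $x$, let $y$ be the labelling of the pooled list that gives 0 to the points indexed by $\mathcal C_i$ and 1 to the others. Let $k(l)$ be the position of $x_l$.

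For $l\in\mathcal C_i$, swapping coordinates $l$ and $n+i$ leaves the list and the odds unchanged. After the swap, the procedure sees the labels $y^{k(l)}$, and test point $i$ sits at position $k(l)$. The invariance of $\mu_i$ gives
$$\mathbb P(i\text{ is the boundary})=\frac1{n+1}\int\sum_{l\in\mathcal C_i}w(x_l)\,K_{k(l)}(y^{k(l)})\,d\mu_i(x).\tag{4}$$
By Lemma 1 the sum is at most $\lambda$, so (4) is at most $\alpha/m$. Summing over $\mathcal H_0$ proves Theorem 1.

For ALSL, (4) holds with the sum restricted to those $l$ with $x_l\notin B$. For all such $l$, the swapped data give the same value of $\hat\lambda$, namely
$$\lambda_i(x)=\alpha\,\frac{\sum_{j\in\mathcal C_i}w(x_j)\mathbf 1_B(x_j)}{1+\sum_{j\in[m]\setminus\{i\}}\mathbf 1_B(x_{n+j})}.$$
Lemma 1 bounds the sum by $\lambda_i(x)$. Using the invariance of $\mu_i$ again,
$$\frac1{n+1}\int\lambda_i\,d\mu_i=\alpha\,\mathbb E\,\frac{\mathbf 1_B(X_{n+i})}{1\vee\sum_{j=1}^m\mathbf 1_B(X_{n+j})}.$$
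These terms sum over $i\in\mathcal H_0$ to at most $\alpha$. ∎

### A.3 Notation for the asymptotic proofs

From now on, $c$ and $C$ denote positive constants that depend only on the model, the level and $s_0$. We take $n\wedge m$ large. Put
$$\theta=g/q-1,\qquad b=\theta'(v^*),\qquad\beta=\frac{\lambda^*}{\lambda^*+w},\qquad J=J_{\lambda^*}.$$
The function $\theta$ is bounded and nondecreasing, and $b>0$. Hence
$$c\le\frac{\theta(v)}{v-v^*}\le C\qquad(v\ne v^*).\tag{5}$$
From $w\,dP=\pi_0^{-1}g(V)\,dQ$ we get the identity of measures
$$(n+1)(1-\beta)\,dP=m\,(1+\theta(V))\,\beta\,dQ.\tag{6}$$

Let $\mathcal X_1=B^c$ for ALSL and $\mathcal X_1=\mathcal X$ otherwise, and put $v_1=Q(\mathcal X_1)$. We have $v_1>v^*$, because in the ALSL case the lfdr equals one on $B$. Fix an interval $I_0=[v^*-\delta_0,v^*+\delta_0]\subset(0,v_1)$ on which
$$\frac12\le\frac{J(v)}{J(v^*)}\le2,\qquad0.9\le\frac{\theta(v)}{b(v-v^*)}\le1.1\ \ (v\neq v^*),\qquad g(v)\le\frac{1+q}2.\tag{7}$$

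Clearly $N\le m$. Integrating (6) over $\{v^*\le V\le v^*+\delta_0\}$ gives $N\le Cn$. The bound $\beta\ge(1\wedge\lambda^*)/(1+w)$ gives $N\ge c(n\wedge m)$. So $N\asymp n\wedge m$.

Finally, set
$$\rho=\Big(\frac4{b^2N}\Big)^{1/3},\qquad u=\frac{b\rho}2,\qquad\text{so that}\quad N\rho u^2=1,\quad\kappa_{n,m}=qu\rho .$$
For any procedure, let $\hat V=\max_{i\in R}V(X_{n+i})$, with $\hat V=0$ if $R=\emptyset$.

### A.4 Proof of Theorem 3

Condition on $X_{n+1}=x$. For ALSL, condition also on the indices and values of the points in $B$.

*The walk.* Write $\lambda$ for the value that the procedure uses, and $\beta_\lambda=\lambda/(\lambda+w)$. A test point changes $\log Z/\log r$ by $a$, and a calibration point changes it by $-(1-a)$, where
$$a=\frac{\operatorname{artanh}(\eta\beta_\lambda)}{\operatorname{artanh}\eta}.$$
The map $s\mapsto\operatorname{artanh}(\eta s)/\operatorname{artanh}\eta$ fixes 0 and 1. Its derivative on $[0,1]$ lies between $1-\eta^2$ and $(1-\eta^2)^{-1}$. So $a$ and $1-a$ equal $\beta_\lambda$ and $1-\beta_\lambda$ up to factors $1+O(\eta^2)$, uniformly in the weight.

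Let $Y(v)$ be the sum of these changes over the listed points other than $x$ that have $V\le v$. Calibration points with $w=0$ cause no change. The remaining points almost surely have distinct values of $V$, increasing along the list. In particular $R=\{i:V(X_{n+i})\le\hat V\}$.

Conditionally, $Y$ is an $\varepsilon$-walk in the sense of Appendix B. For LSL we may take $\varepsilon=C(\eta^2+1/N)=o(\rho)$.

For ALSL, $\varepsilon$ depends on the conditioning through four quantities: the two sample sizes outside $B$, and the numerator and denominator of $\hat\lambda$. Each has relative variance $O(1/N)$, by Assumption 2(b). Since $Q(B)=\pi_0Q_0(B)$, replacing the last two by their means turns $\hat\lambda$ into $\lambda^*(1+O(1/N))$. Chebyshev's inequality gives
$$\mathbb P(\varepsilon>z\mid X_{n+1}=x)\le\frac C{Nz^2}\qquad\text{for }C(\eta^2+1/N)\le z\le\tfrac12.\tag{8}$$
In particular $\varepsilon=o_{\mathbb P}(\rho)$, uniformly in $x$.

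*The gap.* Let $G=\sup Y-Y(\hat V)$. The point $x$ contributes one step of size at most 1, so
$$G\le1+\frac{\log(Z^*/Z_{\hat k})}{\log r}.$$
Suppose that $\varepsilon\le1/2$. At a calibration point, $1-z_k^-\le(1-a)\log r\le C(1-\beta)$. By (6), the conditional mean of $\Lambda$ is then at most $1+C(n+1)\int(1-\beta)\,dP\le C(n\wedge m)$.

By Lemma 2, given the data, $\log(Z^*/Z_{\hat k})$ is stochastically at most $\log(r\Lambda)$ plus a standard exponential variable. Jensen's inequality and $\log r\ge2\eta$ now bound the conditional second moment of $G$ by $C\eta^{-2}\log^2N=o(N\rho)$.

*The regret.* Put $\hat T=(\hat V-v^*)/\rho$. By Lemma 4(i) and (8), for $1\le t\le1/\rho$,
$$\mathbb P(|\hat T|\ge t\mid X_{n+1}=x)\le Ct^{-3}+\frac{C}{N\rho^2t^2}\le Ct^{-3}.\tag{9}$$
Lemma 4(ii) applies along every sequence of conditioning values with $\varepsilon=o(\rho)$. Hence, for each $t$, $\mathbb P(\hat T<t\mid X_{n+1}=x)\to\mathbb P(T<t)$ uniformly in $x$.

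By symmetry of the test points,
$$\mathrm{Reg}^-(R)=q\int_{\{V<v^*\}}|\theta(V(x))|\ \mathbb P(\hat V<V(x)\mid X_{n+1}=x)\,Q(dx).$$
Substitute $V=v^*+\rho t$, and note that $\theta(v^*+\rho t)/u\to2t$. Bounds (5) and (9) justify dominated convergence, which gives
$$\frac{\mathrm{Reg}^-(R)}{qu\rho}\to\int_{-\infty}^02|t|\,\mathbb P(T<t)\,dt=\frac{\mathbb ET^2}2 .$$
The same argument on $\{V>v^*\}$ gives the other half of the regret. ∎

### A.5 Proof of Theorem 4

Let $\Phi(v)=\int_v^{v^*}|\theta|$ for $v\le v^*$, and $\Phi(v)=0$ for $v>v^*$. Put $\Delta=\{\Phi/(u\rho)\}^{1/2}$, which is nonincreasing.

**Step 1: reduction to the position of the boundary.** Write $V_i=V(X_{n+i})$ and
$$H(v)=\sum_{i=1}^m|\theta(V_i)|\,\mathbf 1\{v<V_i<v^*\},$$
so that $\mathbb EH(v)=m\Phi(v)$. No point with $V_i>\hat V$ is rejected. Hence $\mathrm{Reg}^-\ge(q/m)\,\mathbb EH(\hat V)$.

Let $M_l$ be the supremum of $|H-m\Phi|$ over $\{m\Phi\le2^{l+1}\}$. Since $|\theta|\le1$ to the left of $v^*$, Lemma 3 gives $\mathbb EM_l^2\le C2^l$. For $\zeta\in(0,1)$, split according to the dyadic range of $m\Phi$ and use $(M_l-\zeta2^l)_+\le M_l^2/(4\zeta2^l)$. This gives
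$$\mathbb E\sup_v\{(1-\zeta)m\Phi(v)-H(v)\}\le1+\sum_{0\le l\le\log_2m}\mathbb E(M_l-\zeta2^l)_+\le\frac{C\log m}\zeta .$$
Every procedure therefore satisfies
$$\mathrm{Reg}^-\ge(1-\zeta)\,q\,\mathbb E\Phi(\hat V)-\frac{C\log m}{\zeta m}.\tag{10}$$
The last term is $o(\kappa_{n,m})$, because $N\le m$. It remains to prove that valid procedures satisfy
$$\liminf\ \mathbb E\Delta(\hat V)^2\ge\tfrac9{64}e^{-2/3}.\tag{11}$$
We may restrict to a subsequence along which $\mathbb E\Delta(\hat V)^2\le1$.

**Step 2: raising the lfdr near the boundary.** Define
$$\tilde\theta=\max\{\theta,\ u(1-\tfrac83\Delta)\}\ \text{ on }I_0,\qquad\tilde\theta=\theta\ \text{ elsewhere}.$$
Let $v=v^*+\rho t\in I_0$. For $t<0$, (7) gives $\Delta(v)\ge\sqrt{0.9}\,|t|$ and $\theta(v)\ge-2.2u|t|$. For $t>0$ it gives $\theta(v)\ge1.8ut$. Thus $\tilde\theta=\theta$ when $|t|\ge4$. It follows that $\tilde\theta$ is nondecreasing on $[0,1]$, and that
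$$\tilde\theta(v)\ge u\big(1-\tfrac83\Delta(v)\big)\qquad\text{for all }v\ge v^*-\delta_0.\tag{12}$$

Uniformly on $|t|\le4$, $(\tilde\theta-\theta)(v^*+\rho t)/u$ converges to
$$h(t)=\begin{cases}(1-\tfrac23|t|)_+,&t\le0,\\(1-2t)_+,&t>0,\end{cases}\qquad\text{with}\quad\int h^2=\tfrac12+\tfrac16=\tfrac23 .$$
Let $\gamma=\log\{(1+\tilde\theta(V))/(1+\theta(V))\}$ on $\{|V-v^*|\le4\rho\}$, and $\gamma=0$ elsewhere. Then $0\le\gamma\le Cu$. By (6) and $N\rho u^2=1$,
$$n\int(1-\beta)^2\gamma^2\,dP+m\int\beta^2\gamma^2\,dQ=(1+o(1))\,m\int\beta\gamma^2\,dQ\to\tfrac23.\tag{13}$$

**Step 3: a second model with the same $w$ and $\pi_0$.** We share the perturbation between the two samples. Put $\varphi=e^{(1-\beta)\gamma}-1$ and
$$dP'=\frac{1+\varphi+\psi}{c_P}\,dP,\qquad dQ'=\frac{e^{-\beta\gamma}}{c_Q}\,dQ .$$
Here $c_P$ and $c_Q$ are normalizing constants, and $\psi$ is chosen to keep $\int w\,dP'=1$.

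If $w\equiv1$, take $\psi=0$. Otherwise, consider the linear map $\mathcal Tf=(\int f\,dP,\int wf\,dP)$ on bounded measurable functions that vanish outside $\{V\in I_0\}$. Its range is finite-dimensional. So there is a function $\psi$ in its domain with $\mathcal T\psi=-\mathcal T\varphi$ and $\|\psi\|_\infty\le C|\mathcal T\varphi|$. For this choice $c_P=1$.

The function $\varphi$ vanishes outside $\{|V-v^*|\le4\rho,\ w>0\}$, a set whose $P$-measure tends to zero. Also $\|\varphi\|_{L^2(P)}=O(n^{-1/2})$ by (13). The Cauchy–Schwarz inequality and $w\in L^2(P)$ then give $\|\psi\|_\infty=o(n^{-1/2})$, which is also $o(u)$.

In both cases $P'$ is a probability measure with $\int w\,dP'=1$. Using (6) for $c_P$, we have $1-Cu\rho\le c_Q\le1\le c_P\le1+Cu\rho$. Therefore, uniformly on $\mathcal X$,
$$\mathrm{lfdr}':=\pi_0\frac{d(wP')}{dQ'}=q(1+\tilde\theta(V))\Big(1+\frac{\psi}{1+\varphi}\Big)\frac{c_Q}{c_P}=q(1+\tilde\theta(V))+o(u).\tag{14}$$
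This is at most $g(V)\le1$ outside $\{V\in I_0\}$, and at most $(1+q)/2+o(1)<1$ inside. Hence $Q'=\pi_0wP'+(1-\pi_0)Q_1'$ for a probability measure $Q_1'$. We have obtained a two-groups model with the same $S$, $w$ and $\pi_0$. It is monotone when $w\equiv1$.

Let $L$ be the likelihood ratio of the data in the new model to the data in the original one. It is a product of $n+m$ independent factors $1+f_j$, with $\mathbb Ef_j=0$ and $\max_j\|f_j\|_\infty\to0$. By (13) and the bound on $\psi$, $\sum_j\mathbb Ef_j^2\le2/3+o(1)$. Consequently
$$\mathbb EL^2\le e^{2/3+o(1)},\qquad\mathbb EL^4\le C .$$

**Step 4: validity in the second model.** Let $\mathcal F=\{\hat V<v^*-\delta_0\}$, which contains $\{R=\emptyset\}$. On $\mathcal F$ we have $\Delta(\hat V)^2\ge c/u^2$, so $\mathbb P(\mathcal F)\le Cu^2$. Hölder's inequality gives
$$\mathbb P'(\mathcal F)\le(\mathbb EL^4)^{1/4}\,\mathbb P(\mathcal F)^{3/4}=o(u).$$
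Combining validity in the new model with (14) and (12),
$$0\ \ge\ \frac{\mathrm{bFDR}'}q-1\ \ge\ u-\tfrac83u\,\mathbb E'\Delta(\hat V)-(1+u)\mathbb P'(\mathcal F)-o(u).$$
Thus $\mathbb E'\Delta(\hat V)\ge3/8-o(1)$. Since $(\mathbb E'\Delta(\hat V))^2\le\mathbb EL^2\cdot\mathbb E\Delta(\hat V)^2$, this proves (11). ∎

### A.6 Proofs of Propositions 1 and 2

*Proposition 1.* Here $\kappa_{n,m}\asymp n^{-2/3}$. By (10), it suffices to show that $n^{2/3}\,\mathbb E\Phi(\hat V)\to\infty$. Passing to subsequences leaves three cases.

If $s$ is bounded, then $\hat V\le v^*/2$ with probability at least $(v^*/2)^s$. So $\mathbb E\Phi(\hat V)$ is bounded away from zero.

Suppose that $s\to\infty$ and $s/n\to0$. Then $\hat V$ is the boundary of SLC with sample sizes $(n,s)$, which is $\pi_0\alpha$-valid (Gao et al., 2026, Corollary 1). Applying (11) with these sizes gives $\mathbb E\Phi(\hat V)\ge cs^{-2/3}$.

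Finally, suppose that $s/n$ stays bounded away from zero. We may assume that the level $(\alpha-s/(n+1))_+$ tends to some $\alpha'<\alpha$. SL minimizes the $k$th smallest $p$-value minus the level times $k/s$. By the Glivenko–Cantelli theorem, this objective converges uniformly, as a function of $v$, to $\int_0^v(g/\pi_0-\alpha')$. All minimizers of the limit lie a positive distance to the left of $v^*$. So $\mathbb E\Phi(\hat V)$ is again bounded away from zero. ∎

*Proposition 2.* (i) All odds equal $1/\lambda$, so all upward factors equal a common $z^+$. We have $A_l=(z^+)^l$ for $l\le k$, and (1) gives $\mathbb P(\hat k\le l)\le r(z^+)^{l-k}$. Summing over $l<k$,
$$\mathbb E(k-\hat k)_+\le\frac r{z^+-1}=\frac3\lambda+\frac32 .$$

(ii) Fix a data set and a test index $i$. Let $\mathcal H_0=\{i\}$. Generate data by permuting coordinates $1,\dots,n,n+i$ uniformly at random and keeping the others fixed. Assumption 1 holds. With probability $1/(n+1)$ we recover the given data set, up to the order of the calibration points. If $i$ is the boundary with probability $p$ on that data set, then $p/(n+1)\le\alpha/m$. ∎

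### A.7 Proof of Theorem 5

If $\tilde k\ge1$, then $Z$ increases at $\tilde k$, so that position holds a test point. Let $\hat k$ be the index drawn by LSL at level $(1-\eta^2)\alpha$. By Lemma 2, $\hat k\ge\tilde k$ with conditional probability at least $1-\eta^2$ given the data. On that event, monotonicity shows that the lfdr at position $\hat k$ is at least the lfdr at position $\tilde k$, where position 0 counts as zero. Theorem 1 gives
$$(1-\eta^2)\,\mathrm{bFDR}(\mathrm{DLSL})\le\pi_0(1-\eta^2)\alpha .$$
The FDR is the expected average lfdr of the discoveries, and the boundary has the largest lfdr. This proves the displayed claim.

Section A.4 applies with $\lambda=(1-\eta^2)\lambda^*$ and $G\le1+\log(r\Lambda/\eta^2)/\log r$. These changes preserve $\varepsilon=o(\rho)$ and $\mathbb EG^2=o(N\rho)$. ∎

## B Technical lemmas

**Lemma 2.** For any list and any $\delta>0$, the index drawn from (1) satisfies $\mathbb P(Z_{\hat k}\le\delta Z^*)\le r\Lambda\delta$.

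*Proof.* By (2) and $\Omega\ge Z^*$, we have $K_k\le r(A_k-A_{k-1})/Z^*$. Put $z=\delta Z^*$. The sum of $A_k-A_{k-1}$ over $\{k:Z_k\le z\}$ is at most the upward variation of the sequence $0,\,Z_0\wedge z,\dots,Z_M\wedge z$. That variation equals the last term plus the downward variation. The last term is at most $z$, and a downward step at position $k$ is at most $z(1-z_k^-)$. The total is at most $z\Lambda$. ∎

**Lemma 3.** Let $(\xi_l,U_l)$ be finitely many independent pairs of real variables with $|\xi_l|\le1$. For an interval $I$, put $\tau=\sum_l\mathbb E\xi_l^2\mathbf 1\{U_l\in I\}$ and
$$M_I=\sup_{I'}\Big|\sum_l\big(\xi_l\mathbf 1\{U_l\in I'\}-\mathbb E\xi_l\mathbf 1\{U_l\in I'\}\big)\Big|,$$
where $I'$ ranges over the subintervals of $I$. Then $\mathbb EM_I^2\le C\tau$ and $\mathbb EM_I^4\le C(\tau^2+\tau)$, for a universal $C$.

*Proof.* Symmetrize with independent random signs, condition on the pairs, and order them by $U_l$. A sum over $I'$ is then a difference of two partial sums. The inequalities of Doob and Khintchine give
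$$\mathbb EM_I^p\le C\,\mathbb E\Big(\sum_l\xi_l^2\mathbf 1\{U_l\in I\}\Big)^{p/2},\qquad p=2,4 .$$
For $p=4$, expand the square and use $\xi_l^4\le\xi_l^2$. ∎

For the last lemma we use the notation of Section A.3. An *$\varepsilon$-walk* is a process
$$Y(v)=\sum_{l=1}^{m'}a(X'_l)\mathbf 1\{V(X'_l)\le v\}-\sum_{l=1}^{n'}(1-a(X_l''))\mathbf 1\{V(X''_l)\le v\},\qquad v\in[0,v_1],$$
with the following two properties.

- The points are independent, with $X_l'\sim Q(\cdot\mid\mathcal X_1)$ and $X_l''\sim P(\cdot\mid\mathcal X_1)$.
- The numbers $m'/Q(\mathcal X_1)$ and $n'/P(\mathcal X_1)$, and the functions $a$ and $1-a$, are within factors $1\pm\varepsilon$ of $m$, $n+1$, $\beta$ and $1-\beta$ respectively.

**Lemma 4.** Let $Y$ be an $\varepsilon$-walk, let $\hat V$ be a random point of $[0,v_1]$, and put $G=\sup Y-Y(\hat V)$.

- (i) There is a constant $c_0\in(0,1/2]$ such that, if $1\le t\le1/\rho$, $\varepsilon\le c_0t\rho$ and $\mathbb EG^2\le N\rho$, then $\mathbb P(|\hat V-v^*|\ge t\rho)\le Ct^{-3}$.
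- (ii) If $\varepsilon=o(\rho)$ and $\mathbb EG^2=o(N\rho)$, then $(\hat V-v^*)/\rho$ converges in law to $T$.

*Proof.* We follow the cube-root scheme of Kim and Pollard (1990). Let $\Gamma(dv)=mJ(v)\,dv$, and let $\xi_l$ and $U_l$ be the signed sizes and the locations of the steps. By (6), for intervals $I\subset[0,v_1]$,
$$\sum_l\mathbb E\xi_l\mathbf 1\{U_l\in I\}=\int_I(-\theta+O(\varepsilon))\,d\Gamma,\qquad\sum_l\mathbb E|\xi_l|\mathbf 1\{U_l\in I\}\le C\,\Gamma(I),\tag{15}$$
and
$$\sum_l\mathbb E\xi_l^2\mathbf 1\{U_l\in I\}=(1+O(\varepsilon))\,m\int_{\{V\in I\}}\big\{\beta+\theta(V)\beta(1-\beta)\big\}\,dQ.\tag{16}$$

(i) Let $\Gamma_v$ be the $\Gamma$-mass between $v^*$ and $v$, and put $\ell=\delta_0t\rho\le\delta_0$. Suppose that $|v-v^*|\ge t\rho$. Then (7) gives $\Gamma_v\ge\Gamma_{\min}:=N\ell/2$. At most $N\ell/4$ of this mass lies within distance $\ell/8$ of $v^*$. So at least half of $\Gamma_v$ lies where $|\theta|\ge ct\rho$, by (5). For small $c_0$, (15) yields
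$$\mathbb E\{Y(v)-Y(v^*)\}\le-c\,t\rho\,\Gamma_v .$$

Now suppose that $|\hat V-v^*|\ge t\rho$ and $\Gamma_{\hat V}\in[2^l\Gamma_{\min},2^{l+1}\Gamma_{\min}]$ for some $l\ge0$. We have $Y(\hat V)\ge Y(v^*)-G$. Hence $M_I+G\ge ct\rho\,2^l\Gamma_{\min}$, where $I=\{v:\Gamma_v\le2^{l+1}\Gamma_{\min}\}$. By Lemma 3, (15) and $\mathbb EG^2\le C\Gamma_{\min}$, this event has probability at most
$$\frac{C}{2^l\,t^2\rho^2\,\Gamma_{\min}}\le C\,2^{-l}t^{-3}.$$
Summing over $l$ proves (i).

(ii) Let $\sigma=(N\rho)^{1/2}=N\rho u$ and $\tilde Y(t)=\{Y(v^*+\rho t)-Y(v^*)\}/\sigma$. By (15) and Assumption 2(c), $\mathbb E\tilde Y(t)\to-t^2$ uniformly on compact sets.

By (16), the covariances of $\tilde Y$ converge to those of $W$. Indeed, products of means contribute only $O((N\rho)^2/(n\wedge m))=o(\sigma^2)$ before normalization. The steps are bounded and $\sigma\to\infty$, so Lindeberg's theorem gives convergence of the finite-dimensional laws.

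For tightness, cut $[-t_0,t_0]$ into intervals of length $\delta$. By the fourth-moment bound of Lemma 3, the centered process oscillates by more than $z$ on one of them with probability at most $Ct_0(\delta+\sigma^{-2})/z^4$. Hence $\tilde Y$ converges in law to $W(t)-t^2$, uniformly on compact sets.

The limit is continuous and has an almost surely unique maximizer (Kim and Pollard, 1990, Lemma 2.6). For such a limit, the argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2) states that every tight sequence of points maximizing $\tilde Y$ up to $o_{\mathbb P}(1)$ converges in law to that maximizer. The sequence $(\hat V-v^*)/\rho$ is tight by (i), and it maximizes $\tilde Y$ up to $G/\sigma=o_{\mathbb P}(1)$. ∎
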